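\documentclass[11pt,a4paper]{article}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{de}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\mdiv}{div}
\DeclareMathOperator*{\esssup}{ess\,sup}
\def\R{\mathbb{R}}
\def\Haus{\mathcal{H}}
\def\bv{\mathbf{v}}
\def\bu{\mathbf{u}}
\def\by{\mathbf{y}}
\def\bs{\mathbf{s}}
\def\bV{\mathbf{V}}
\def\eps{\varepsilon}

\title{Existence of fshape atlases for arbitrary weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Atlas estimation for functional shapes (fshapes) with $L^2$ signals is known to have a solution when the penalties on the signals are large enough compared with the data attachment term. This article determines when that restriction can be removed. For Gaussian fvarifold kernels and Sobolev deformation fields, we prove that an atlas exists for all positive weights and all populations if and only if the signal of the hypertemplate is constant on no set of positive volume. The restriction is therefore necessary for the customary null signal, and it disappears after almost any linear tilt of that signal, however small. For general kernels and deformation fields, a residual set of hypertemplate signals gives existence for all weights and all populations at once. For an arbitrary hypertemplate, we replace ``large enough'' by an explicit condition whose constant is optimal. All results hold in both the tangential and the metamorphosis model.
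\end{abstract}

\tableofcontents

\section{Introduction}
A functional shape is a geometrical support together with a scalar signal defined on it, such as a membrane with its thickness map. Charlier, Charon and Trouv\'e \cite{CCT} built a variational framework for averaging a population of such objects. A fixed \emph{hypertemplate} $(X_0,f_0)$ is transformed into a template, and the template is transformed towards each subject. Each transformation combines a diffeomorphism with an additive change of signal, and the remaining discrepancy is measured by a kernel norm on functional varifolds. A minimizer of the total energy is called an atlas.

The main theorems of \cite{CCT} state that an atlas exists provided the weights $\gamma_f$ and $\gamma_\zeta$ of the $L^2$ penalties on the signals are large enough with respect to the weight $\gamma_W$ of the data term. The difficulty is that a minimizing sequence may lower the data term by oscillating between several signal values. Large penalties prevent this, but they also flatten the estimated signals \cite[Section 9.1]{CCT}. One would like to know whether an atlas exists for \emph{all} positive weights.

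We show that the answer depends on the hypertemplate signal. For Gaussian kernels and Sobolev deformation fields, an atlas exists for all weights and all populations \emph{if and only if every level set of $f_0$ has zero volume} (Theorem \ref{thm:main}). The choice $f_0\equiv0$ made in \cite[Theorem 6]{CCT} fails this test, whereas $f_0(x)=\langle e,x\rangle$ passes it for almost every vector $e$. The proof uses the deformations instead of convexity. An oscillation of the signal is almost invisible to a smooth kernel, so it can be correlated at little cost with an oscillation of the deformation field. This lowers the energy unless the competing signal values exert the same force on the deformation. The Morse--Sard theorem then confines that equality to countably many values of $f_0$.

Two further results hold for general deformation spaces. For any bounded continuous kernel, a residual set of signals $f_0$, independent of the data and of the weights, guarantees existence (Theorem \ref{thm:generic}). With Gaussian kernels for both the data term and the deformations, these signals can be taken smooth and arbitrarily small. For an arbitrary $f_0$, we give an explicit sufficient condition on the weights (Theorem \ref{thm:threshold}), and counterexamples which show that its constant is optimal (Theorem \ref{thm:counter}).

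Section \ref{sec:form} sets up the problem and reviews earlier work. Section \ref{sec:relax} introduces the relaxed problem on which all the proofs rest. Sections \ref{sec:all} and \ref{sec:threshold} contain the results and can be read independently. The longer proofs are in the appendices.

\section{Mathematical formulation of the problem}\label{sec:form}

\subsection{Fshapes, kernels and deformations}
Let $E=\R^n$ and $1\le d\le n$. We identify a subspace in the Grassmannian $G_d(E)$ with its orthogonal projector, so that $Z\doteq E\times G_d(E)$ is an analytic submanifold of a Euclidean space. An \emph{fshape} $(X,f)$ is a bounded Borel $d$-rectifiable set of finite volume with a signal $f\in L^2(X)$. Its \emph{fvarifold} $\mu_{(X,f)}$ is the image of $\Haus^d|_X$ under the map $x\mapsto(x,T_xX,f(x))\in Z\times\R$.

Throughout, $k$ is a bounded continuous positive definite kernel on $Z\times\R$, with reproducing kernel Hilbert space $W$. For a finite signed measure $\eta$ we set $K\eta\doteq\int k(\cdot,p)\,d\eta(p)\in W$, so that $\|\eta\|_{W'}^2=\eta(K\eta)$. We call $k$ \emph{smooth} if $W\hookrightarrow C^p_b(Z\times\R)$ for every $p$. We call it \emph{Gaussian} if
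\[
k((z,s),(z',s'))=k_g(z,z')\,e^{-|s-s'|^2/\sigma_f^2},\qquad
k_g((x,U),(x',U'))=e^{-|x-x'|^2/\sigma_e^2-|U-U'|^2/\sigma_t^2}.
\]
This is the kernel used in the experiments of \cite{CCT}. It is smooth, and every $K\eta$ is real-analytic. By the Fourier transform, $\|\eta\|_{W'}=0$ forces $\eta=0$.

Deformations are flows $\phi^v_t$ of time-dependent vector fields, taken in two Hilbert spaces $V_0$ and $V$ continuously embedded in $C^2_0(E,E)$. For a diffeomorphism $\phi$ and $z=(x,U)$, we write $\phi\cdot z\doteq(\phi(x),d_x\phi(U))$, and $|d\phi|(z)$ for the Jacobian of $d_x\phi$ along $U$.

\subsection{Variational formulation (tangential and metamorphosis settings)}
Fix a hypertemplate $(X_0,f_0)$, and put $\lambda\doteq\Haus^d|_{X_0}$, $m_0\doteq\Haus^d(X_0)>0$ and $\hat x\doteq(x,T_xX_0)$. The observations are $\mu^i=\mu_{(X^i,f^i)}$ for $1\le i\le N$. Our existence proofs apply equally to arbitrary finite positive measures $\mu^i$. The weights $\gamma_{V_0},\gamma_V,\gamma_f,\gamma_\zeta,\gamma_W$ are positive.

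The unknowns are $\bv=(v^0,\dots,v^N)\in\bV\doteq L^2([0,1],V_0)\times L^2([0,1],V)^N$ and $\zeta=(\zeta^0,\dots,\zeta^N)\in L^2(X_0)^{N+1}$. All signals are pulled back to $X_0$. The template is the image of $(X_0,f_0+\zeta^0)$ under $\phi^{v^0}_1$. With $\psi^i_t\doteq\phi_t^{v^i}\circ\phi^{v^0}_1$, the model of the $i$-th subject is the image of $(X_0,f_0+\zeta^0+\zeta^i)$ under $\psi^i_1$. For $z\in Z$ and $i\ge1$, set $z_i\doteq\psi^i_1\cdot z$, $j_i\doteq|d\psi^i_1|(z)$, and
\begin{align*}
\text{tangential model:}&\quad a_0\doteq\gamma_f|d\phi_1^{v^0}|(z),&& a_i\doteq\gamma_\zeta|d\phi_1^{v^0}|(z),\\
\text{metamorphosis:}&\quad a_0\doteq\gamma_f\Big(\int_0^1\frac{dt}{|d\phi^{v^0}_t|(z)}\Big)^{-1},&& a_i\doteq\gamma_\zeta\Big(\int_0^1\frac{dt}{|d\psi^i_t|(z)}\Big)^{-1}.
\end{align*}
Under an integral over $X_0$, these quantities are evaluated at $z=\hat x$. The energy is
\begin{equation}\label{eq:J}
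J(\bv,\zeta)\doteq R(\bv)+\frac12\sum_{i=0}^N\int a_i|\zeta^i|^2d\lambda+\frac{\gamma_W}2\sum_{i=1}^N\|\tilde\mu^i-\mu^i\|_{W'}^2,
\end{equation}
where
\[
R(\bv)\doteq\frac{\gamma_{V_0}}2\|v^0\|^2+\frac{\gamma_V}2\sum_{i=1}^N\|v^i\|^2,\qquad
\tilde\mu^i(\omega)\doteq\int j_i\,\omega(z_i,f_0+\zeta^0+\zeta^i)\,d\lambda .
\]
Up to the names of the weights, these are the functionals of \cite[Sections 4.2 and 4.3]{CCT}. In the metamorphosis model, the minimization over signal paths with given end points has been carried out by \cite[Lemma 3]{CCT}. Theorem 6 of \cite{CCT} concerns the tangential model with $f_0\equiv0$. It is written with the squared distance from $X_0$ to the template in place of $\|v^0\|^2$, which is equivalent for compact $X_0$ because that distance is attained.

We gather the coefficients in $\by_\bv(z)\doteq(a_0,\dots,a_N,j_1,\dots,j_N,z_1,\dots,z_N)$. This point lies in an analytic manifold $Y$, namely $(0,\infty)^{2N+1}\times Z^N$ for metamorphoses, and its submanifold $\{\gamma_fa_i=\gamma_\zeta a_0\text{ for } i\ge1\}$ in the tangential model.

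\begin{lemma}\label{lem:flow}
Let $Z_0$ be the product of a closed ball containing $X_0$ with $G_d(E)$, and let $\bv,\bu$ range over a bounded subset of $\bV$.
\begin{enumerate}
\item[(i)] The maps $\psi^i_t$ are uniformly bi-Lipschitz, and $\by_\bv(Z_0)$ stays in a compact subset of $Y$. If $V_0,V\hookrightarrow C_0^p$, then $\by_\bv$ is bounded in $C^{p-1}(Z_0)$.
\item[(ii)] The map $\bv\mapsto\by_\bv$ sends weakly convergent sequences to sequences converging uniformly on $Z_0$.
\item[(iii)] If $V_0,V\hookrightarrow C^3_0$, then $\by_{\bv+\bu}=\by_\bv+\dot\by_\bv[\bu]+O(\|\bu\|^2)$ uniformly on $Z_0$, where $\dot\by_\bv$ is linear and uniformly bounded.
\end{enumerate}
\end{lemma}
\begin{proof}
The first two points are standard properties of flows \cite[Chapter 8]{Younes}. For the third, the pair $(x_t,M_t)=(\phi^v_t(x),d_x\phi^v_t)$ solves $\dot x=v_t(x)$, $\dot M=dv_t(x)M$. The right-hand side is linear in $v_t$. On bounded sets, its derivatives up to order two in $(x,M)$ are $O(\|v_t\|_V)$. By Gronwall's lemma, replacing $v$ by $v+u$ changes $(x_t,M_t)$ by
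\begin{equation}\label{eq:lin}
\int_0^t\mathcal R_{t,\tau}\big(u_\tau(x_\tau),du_\tau(x_\tau)M_\tau\big)\,d\tau
\end{equation}
up to $O(\|u\|^2)$, where $\mathcal R$ is the resolvent of the linearized equation. The same argument applies to $v^0$ followed by $v^i$. Finally, $\by_\bv$ is built from these pairs by smooth functions and time integrals.
\end{proof}

\subsection{Existence of atlases: state of the art}
Theorems 6 and 7 of \cite{CCT} give a minimizer of \eqref{eq:J} when $W\hookrightarrow C^2_0$ and both $\gamma_f/\gamma_W$ and $\gamma_\zeta/\gamma_W$ exceed an unspecified constant. Later works obtain existence for all weights by changing the penalty to a Sobolev norm \cite{CCT2} or a $BV$ norm \cite{NCT}, which restores compactness. For $L^2$ signals, both retain a largeness assumption (see \cite[Theorem 4]{CCT2}). We know of no earlier result for the $L^2$ model without that assumption, and of no earlier proof that an atlas can fail to exist.

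The idea of minimizing over measures and then showing that the minimizer is a graph is taken from \cite{CCT}. We also borrow from several classical sources. Proposition \ref{prop:force} is in the spirit of Goh's condition for singular controls \cite{Goh}, and its choice of signs is the usual linear algebra argument of discrepancy theory \cite{BF}. Existence for a generic parameter in a nonconvex problem goes back to \cite{Edelstein,EL}. There the residual set depends on the functional, whereas ours serves all data and weights at once. To obtain it we cover the points of non-uniqueness by countably many graphs, as is done for convex functions in \cite{Zajicek} and used for optimal transport in \cite{GM}.

\section{Relaxation in the space of Young measures}\label{sec:relax}

\subsection{The relaxed functional}
Let $\mathcal Y$ be the set of measurable families $\nu=(\nu_x)_{x\in X_0}$ of probability measures on $\R^{N+1}$ with $\iint|\xi|^2d\nu_x\,d\lambda<\infty$. We define $\tilde\mu^i(\bv,\nu)$ and $\bar J(\bv,\nu)$ as in \eqref{eq:J}, replacing $\zeta(x)$ by a variable $\xi=(\xi_0,\dots,\xi_N)$ integrated against $\nu_x$. Thus $J(\bv,\zeta)=\bar J(\bv,\delta_\zeta)$.

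Given a base point $(\bv,\nu)$, set $\omega^i\doteq K(\tilde\mu^i(\bv,\nu)-\mu^i)$ and, for $\by\in Y$ and $c\in\R$,
\begin{equation}\label{eq:P}
P(\by,c,\xi)\doteq\frac12\sum_{i=0}^Na_i\xi_i^2+\gamma_W\sum_{i=1}^Nj_i\,\omega^i(z_i,c+\xi_0+\xi_i).
\end{equation}
Keeping the $\omega^i$ fixed, put
\[
\Phi_{\bv'}(x,\xi)\doteq P(\by_{\bv'}(\hat x),f_0(x),\xi),\qquad
L(\bv',\nu')\doteq R(\bv')+\iint\Phi_{\bv'}\,d\nu'_x\,d\lambda .
\]
Expanding the squares gives the exact identity
\begin{equation}\label{eq:expand}
\bar J(\bv',\nu')-\bar J(\bv,\nu)=L(\bv',\nu')-L(\bv,\nu)+\frac{\gamma_W}2\sum_{i=1}^N\|\tilde\mu^i(\bv',\nu')-\tilde\mu^i(\bv,\nu)\|^2_{W'}.
\end{equation}

\subsection{Optimality conditions}
\begin{prop}\label{prop:relax}
The functional $\bar J$ achieves its minimum, and $\min\bar J=\inf J$. If $(\bv,\nu)$ is a minimizer, then for a.e.\ $x$ the measure $\nu_x$ is carried by the minimizers of $\Phi_\bv(x,\cdot)$. These lie in a ball independent of $x$.
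\end{prop}
\begin{proof}
We use two classical facts \cite{Valadier}, in which convergence means convergence of $\iint g\,d\nu_x\,d\lambda$ for every bounded $g(x,\xi)$ that is measurable in $x$ and continuous in $\xi$. First, a sequence in $\mathcal Y$ with bounded second moments has a convergent subsequence. Second, since $\lambda$ has no atoms, a family carried by a fixed closed ball is a limit of families $\delta_\zeta$ carried by that ball.

Along a minimizing sequence $\bv$ is bounded, so the second moments are bounded by Lemma \ref{lem:flow}(i). Extract a subsequence along which $\nu$ converges and $\bv$ converges weakly. By Lemma \ref{lem:flow}(ii) and truncation of $\xi_i^2$, the first two terms of $\bar J$ are lower semicontinuous. Testing against bounded Lipschitz functions shows that the $\tilde\mu^i$ converge narrowly. So do their tensor squares, and hence the data terms converge. The limit is therefore a minimizer.

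Let $(\bv,\nu)$ be any minimizer. Apply \eqref{eq:expand} to $(\bv,\nu+\eps(\nu'-\nu))$, where $\nu'_x=\delta_\xi$ on a Borel set and $\nu'_x=\nu_x$ elsewhere. Letting $\eps\to0$ gives $\int\Phi_\bv(x,\cdot)\,d\nu_x\le\Phi_\bv(x,\xi)$ for a.e.\ $x$ and all rational $\xi$. Hence $\nu_x$ is carried by minimizers. Comparing with $\xi=0$ bounds these minimizers, since the $\omega^i$ are bounded. The second classical fact now gives $\inf J=\min\bar J$.
\end{proof}

Thus an atlas exists if and only if some minimizer of $\bar J$ consists of Dirac masses. In that case $\zeta$ is bounded. The next lemma shows that the residuals cannot oscillate unless the template signal does, whatever the value of $\gamma_\zeta$.

\begin{lemma}\label{lem:slave}
If $\xi$ and $\xi'$ both minimize $P(\by,c,\cdot)$ and $\xi_0=\xi_0'$, then $\xi=\xi'$.
\end{lemma}
\begin{proof}
Moving in the direction $(1,-1,\dots,-1)$ changes only the quadratic part of $P$. Hence every minimizer satisfies $a_0\xi_0=\sum_{i\ge1}a_i\xi_i$. For fixed $\xi_0$, the function $P$ is a sum of functions of the separate variables $\xi_i$. Replacing one coordinate $\xi_i$ by $\xi_i'$ therefore gives another minimizer. Subtracting the two linear relations yields $\xi_i=\xi_i'$.
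\end{proof}

\section{Existence results for arbitrary weights}\label{sec:all}

\subsection{Introduction}
Fix $k$, $V_0$, $V$ and one of the two models.
\begin{de}
The hypertemplate $(X_0,f_0)$ is \emph{unconditional} if $J$ achieves its minimum for every $N\ge1$, every population of $N$ fshapes and all positive weights.
\end{de}
We first characterize these hypertemplates when $V$ contains all test fields, as do the Sobolev spaces $H^p(E,E)$ with $p>n/2+3$. We then turn to general $V$.

\subsection{Existence with Sobolev deformations}
\begin{thm}\label{thm:main}
Assume that $V_0,V\hookrightarrow C^3_0(E,E)$ and that $V$ contains $C_c^\infty(E,E)$. Then, in both models,
\begin{itemize}
\item if $k$ is Gaussian, $(X_0,f_0)$ is unconditional if and only if $\lambda(\{f_0=c\})=0$ for every $c\in\R$;
\item if $k$ is only smooth, $(X_0,f_0)$ is unconditional as soon as the image of $\lambda$ under $f_0$ is absolutely continuous.
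\end{itemize}
\end{thm}
The theorem rests on two propositions, proved in Appendices \ref{app:force} and \ref{app:converse}.

\begin{prop}\label{prop:force}
Let $V_0,V$ be as in Theorem \ref{thm:main}, let $k$ be smooth and let $(\bv,\nu)$ minimize $\bar J$. For a.e.\ $x$, the differential of $P(\cdot,f_0(x),\xi):Y\to\R$ at $\by_\bv(\hat x)$ is the same for $\nu_x$-a.e.\ $\xi$.
\end{prop}

\begin{prop}\label{prop:converse}
Let $k$ be Gaussian and $V_0,V\hookrightarrow C^3_0(E,E)$. If $f_0$ is constant on a set of positive volume, there are an fshape $(X^1,f^1)$ and positive weights for which $J$, with $N=1$, has no minimizer.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Necessity is Proposition \ref{prop:converse}. For sufficiency, let $(\bv,\nu)$ minimize $\bar J$. On $Y\times\R\times\R^{N+1}\times\R^{N+1}$, define
\[
\Delta(\by,c,\xi,\xi')\doteq P(\by,c,\xi)-P(\by,c,\xi'),\qquad \Sigma\doteq\{\Delta=0,\ \partial_c\Delta\neq0\}.
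\]
The set $\Sigma$ is a smooth hypersurface, and it is analytic if $k$ is Gaussian. Let $\mathcal C$ be the set of critical values of the coordinate $c$ restricted to $\Sigma$. By Sard's theorem, $\mathcal C$ is Lebesgue negligible. In the analytic case it is countable, because a real-analytic function takes finitely many values on any compact set of critical points \cite{Soucek}. Under either hypothesis of the theorem, $f_0(x)\notin\mathcal C$ for a.e.\ $x$.

Let $x$ be a point at which the conclusions of Propositions \ref{prop:relax} and \ref{prop:force} hold, and suppose that $\nu_x$ is not a Dirac mass. Then there are distinct minimizers $\xi,\xi'$ of $\Phi_\bv(x,\cdot)$ such that, at $(\by_\bv(\hat x),f_0(x),\xi,\xi')$,
\[
\Delta=0,\qquad d_\xi\Delta=d_{\xi'}\Delta=0,\qquad d_\by\Delta=0 .
\]
By \eqref{eq:P}, $\partial_cP=\partial_{\xi_0}P-a_0\xi_0$. Hence $\partial_c\Delta=-a_0(\xi_0-\xi_0')$, which is nonzero by Lemma \ref{lem:slave}. The point thus lies on $\Sigma$, and $d\Delta$ is a nonzero multiple of $dc$ there. This means that $f_0(x)\in\mathcal C$. Consequently $\nu_x$ is a Dirac mass for a.e.\ $x$.
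\end{proof}

\begin{corollary}
Let $V_0,V$ be as in Theorem \ref{thm:main} and let $k$ be Gaussian. For any hypertemplate $(X_0,f_0)$, the hypertemplate $(X_0,f_0+\langle e,\cdot\rangle)$ is unconditional for almost every $e\in E$.
\end{corollary}
\begin{proof}
For $x\ne x'$, the vectors $e$ with $f_0(x)+\langle e,x\rangle=f_0(x')+\langle e,x'\rangle$ form a hyperplane. By Fubini's theorem, for a.e.\ $e$ this equality holds only on a $\lambda\otimes\lambda$-null set of pairs. All level sets are then null.
\end{proof}

\subsection{Existence with general deformations and kernels}
The next result needs neither a smooth kernel nor a large space $V$. Its first point applies in particular to every kernel allowed in \cite[Theorems 6 and 7]{CCT}. Its second point covers Gaussian spaces of vector fields, to which Theorem \ref{thm:main} does not apply.

\begin{thm}\label{thm:generic}
Let $k$ be bounded and continuous and let $V_0,V\hookrightarrow C^2_0(E,E)$. Then, in both models,
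\begin{itemize}
\item $(X_0,f_0)$ is unconditional for all $f_0$ in a dense $G_\delta$ subset of $L^2(X_0)$;
\item if $k$ is smooth and $V_0,V\hookrightarrow C_0^p(E,E)$ for every $p$, then for each $f\in L^2(X_0)$, the hypertemplate $(X_0,f+h)$ is unconditional for all $h$ in a dense $G_\delta$ subset of $C^\infty(E)$.
\end{itemize}
\end{thm}
The proof is given in Appendix \ref{app:generic}.

\section{The threshold for an arbitrary hypertemplate}\label{sec:threshold}

\subsection{An explicit condition}
Assume that $k((z,s),p')$ is of class $C^2$ in $s$, with $-\kappa_-\le\partial_s^2k\le\kappa_+$ and $\kappa_\pm\ge0$. This holds whenever $W\hookrightarrow C_0^2$. For the Gaussian kernel we take the best constants, $\kappa_-=2/\sigma_f^2$ and $\kappa_+=4e^{-3/2}/\sigma_f^2$. Let $c_0$ and $c_1$ be the suprema of the tangential divergence $|\mdiv_Uv(x)|$ over $(x,U)\in Z$ and over the unit balls of $V_0$ and $V$ respectively. Let $m$ be the largest mass of the $\mu^i$, and set
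\[
\Gamma\doteq\gamma_W\Big(\frac N{\gamma_f}+\frac1{\gamma_\zeta}\Big),\qquad
\ell\doteq\Big(2J(0,0)\Big(\frac{c_0^2}{\gamma_{V_0}}+\frac{c_1^2}{\gamma_V}\Big)\Big)^{1/2}.
\]
Note that $\ell$ does not depend on $\gamma_f$ or $\gamma_\zeta$.

\begin{thm}\label{thm:threshold}
For any hypertemplate, and in both models, $J$ achieves its minimum as soon as
\begin{equation}\label{eq:threshold}
e^{2\ell}\,\Gamma\,(\kappa_-m_0+\kappa_+m)<1 .
\end{equation}
\end{thm}
\begin{proof}
A minimizer $(\bv,\nu)$ of $\bar J$ satisfies $R(\bv)\le J(0,0)$. By the Cauchy--Schwarz inequality, $c_0\|v^0\|+c_1\|v^i\|\le\ell$. The logarithmic derivative in time of a Jacobian is the tangential divergence of the field. So any two Jacobians along the path formed by $v^0$ followed by $v^i$ have ratio at most $e^\ell$. With $\tau_i\doteq N/a_0+1/a_i$, we obtain in both models
\begin{equation}\label{eq:ratios}
e^{-\ell}\le j_i\le e^\ell,\qquad e^{-\ell}\Gamma\le\gamma_Wj_i\tau_i\le e^\ell\Gamma .
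\end{equation}
Hence $\partial_s^2\omega^i\ge-\beta$ with $\beta\doteq e^\ell(\kappa_-m_0+\kappa_+m)$. Since $(\xi_0+\xi_i)^2\le\tau_i(a_0\xi_0^2/N+a_i\xi_i^2)$, the Hessian of $\Phi_\bv(x,\cdot)$ is bounded below by $(1-\beta e^\ell\Gamma)\sum_{i\ge0} a_i\xi_i^2$. Under \eqref{eq:threshold} the function $\Phi_\bv(x,\cdot)$ is strictly convex, so $\nu_x$ is a Dirac mass.
\end{proof}

\subsection{Non-existence and optimality of the constant}
Let $k$ be Gaussian and $f_0\equiv0$, and let $X^1,\dots,X^N$ have volume $m$. Let $\underline k>0$ be the infimum of $k_g(z,z')$ over the bounded set formed by the points $(x,T_xX^i)$, $x\in X^i$, and the points $\psi^i_1\cdot\hat x$ with $x\in X_0$ and $R(\bv)\le J(0,0)$.

\begin{thm}\label{thm:counter}
In both models, $J$ has no minimizer in either of the following cases:
\begin{itemize}
\item $\mu^i=\mu_{(X^i,0)}$ and $e^{-\ell}\,\Gamma\,\kappa_-(e^{-\ell}\underline k\,m_0-m)>1$;
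\item $\mu^i=\frac12(\mu_{(X^i,s_*)}+\mu_{(X^i,-s_*)})$ with $s_*=\sqrt{3/2}\,\sigma_f$, and $e^{-2\ell}\,\underline k\,\Gamma\,(\kappa_-m_0+\kappa_+m)>1$.
\end{itemize}
\end{thm}
\begin{proof}
Suppose that $(\bv,\zeta)$ is a minimizer. By symmetry, so is $(\bv,-\zeta)$. Moreover
\[
\bar J\big(\bv,\tfrac12(\delta_\zeta+\delta_{-\zeta})\big)=J(\bv,\zeta)-\frac{\gamma_W}8\sum_i\|\tilde\mu^i(\bv,\delta_\zeta)-\tilde\mu^i(\bv,\delta_{-\zeta})\|_{W'}^2 .
\]
Since $\min\bar J=\inf J$, the two measures in each norm coincide. As $x\mapsto z_i$ is injective, $\zeta^0+\zeta^i=0$ a.e.\ for all $i$. Then $(\bv,0)$ has the same data terms and no signal penalty, so it is a minimizer too. By Proposition \ref{prop:relax}, $\xi=0$ minimizes $\Phi_\bv(x,\cdot)$ for a.e.\ $x$.

The second derivative of $e^{-s^2/\sigma_f^2}$ equals $-\kappa_-$ at $0$ and $\kappa_+$ at $\pm s_*$. Using \eqref{eq:ratios} and $k_g\le1$, we find $\partial_s^2\omega^i(z_i,0)\le-\beta$, where
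\[
\beta=\kappa_-(e^{-\ell}\underline k\,m_0-m)\ \text{ in the first case},\qquad
\beta=e^{-\ell}\underline k\,(\kappa_-m_0+\kappa_+m)\ \text{ in the second}.
\]
In both cases $\beta e^{-\ell}\Gamma>1$. Take the direction $\xi_0=N/a_0$, $\xi_i=1/a_i$. Then $\xi_0+\xi_i=\tau_i$ and $\sum_{i\ge0}a_i\xi_i^2=\sum_{i\ge1}\tau_i$. By \eqref{eq:ratios}, the second derivative of $\Phi_\bv(x,\cdot)$ at $0$ in this direction is at most $(1-\beta e^{-\ell}\Gamma)\sum\tau_i<0$. This is a contradiction.
\end{proof}

We draw two consequences from the bound $J(0,0)\le\frac12N\gamma_W(m_0+m)^2$.

First, fix any $X_0$, $N$, $V_0$, $V$, $\gamma_{V_0}$, $\gamma_V$ and $\gamma_W$, and let the $X^i$ be small disks in a fixed ball, with null signal. As $m\to0$, the quantity $\ell$ stays bounded and $\underline k$ stays away from zero. The first case then applies as soon as \emph{one} of $\gamma_f,\gamma_\zeta$ is small. So neither of the two largeness assumptions of \cite[Theorem 6]{CCT} can be dropped.

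Second, let $X_0$ and the $X^i$ be parallel $d$-disks shrinking to a point, with $\gamma_{V_0},\gamma_V,\gamma_W$ fixed. Then $\ell\to0$ and $\underline k\to1$. The second case shows that the constant $1$ in \eqref{eq:threshold} cannot be increased, for any value of $m/m_0$, when two-valued observations are allowed. Letting also $m/m_0\to0$, the first case shows that it cannot be increased even for smooth fshapes.

\section{Conclusion}
For Gaussian kernels and Sobolev deformations, the level sets of the hypertemplate signal decide whether the atlas problem is solvable for all weights. A constant signal requires a condition such as \eqref{eq:threshold}, while almost any affine signal requires none.

Several questions are not settled here. We do not know whether the characterization of Theorem \ref{thm:main} persists for Gaussian spaces of vector fields. The dependence on $\ell$ in \eqref{eq:threshold} is not claimed to be optimal. Finally, our counterexamples use special observations, and we do not know whether a \emph{generic} population has an atlas for all weights when $f_0\equiv0$ and $k$ is Gaussian.

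\appendix
\section{Two elementary lemmas}
\begin{lemma}\label{lem:density}
Up to a null set, $X_0$ is an increasing union of Borel sets $A$ on each of which $f_0$ is bounded and $\lambda(A\cap Q)\le C_Ar^d$ for every $r>0$ and every cube $Q$ of side $r$.
\end{lemma}
\begin{proof}
The upper $d$-density of a set of finite $\Haus^d$ measure is finite at almost all its points \cite[Theorem 6.2]{Mattila}. As $\lambda$ is finite, $\sup_{r>0}r^{-d}\lambda(B(x,r))<\infty$ a.e. Take the sets on which this supremum and $|f_0|$ are at most a given integer.
\end{proof}

\begin{lemma}\label{lem:taylor}
Let $\mathcal B$ be a family of functions bounded in $C^p$ near a compact subset $K_0$ of a $D$-dimensional manifold. For small $\delta>0$, there is a linear space of bounded Borel functions on $K_0$, of dimension $O(\delta^{-D})$, that approximates every element of $\mathcal B$ uniformly within $O(\delta^p)$. Moreover, $\mathcal B$ is covered by $\exp(O(\delta^{-D}\log\frac1\delta))$ uniform balls of radius $O(\delta^p)$.
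\end{lemma}
\begin{proof}
In finitely many charts, cut $K_0$ into $O(\delta^{-D})$ cells of diameter at most $\delta$. Use Taylor polynomials of degree $p-1$ on each cell. For the second claim, round their coefficients to multiples of $\delta^p$.
\end{proof}

\section{Proof of Proposition \ref{prop:force}}\label{app:force}
Fix $i\ge1$. For $u\in L^2([0,1],V)$, write $\bv+u$ for $\bv$ with $v^i$ replaced by $v^i+u$. The variable $\xi$ is restricted to the ball of Proposition \ref{prop:relax}. By Lemma \ref{lem:flow}(iii) and the embedding $W\hookrightarrow C_b^2$, for $\|u\|\le1$,
\begin{equation}\label{eq:taylor}
\Phi_{\bv+u}=\Phi_\bv+\mathcal D[u]+O(\|u\|^2),\qquad
\|\tilde\mu^h(\bv+u,\nu')-\tilde\mu^h(\bv,\nu')\|_{W'}=O(\|u\|),
\end{equation}
uniformly in $x$, $\xi$, $\nu'$ and $1\le h\le N$. Here $\mathcal D[u](x,\xi)$ is linear in $u$ and bounded by $C\|u\|$. By \eqref{eq:lin}, it depends only on the values of $u_t$ and $du_t$ at the points $\psi^i_t(x)$.

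\subsection{The first variation does not depend on $\xi$}
Let $u^*_t=b(t)w$, with $b$ bounded and measurable and $w\in C_c^\infty(E,E)$. We claim that for a.e.\ $x$, the function $\mathcal D[u^*](x,\cdot)$ is $\nu_x$-a.e.\ constant. Set
\[
g\doteq\frac1{C_1}\Big(\mathcal D[u^*]-\int \mathcal D[u^*]\,d\nu_x\Big),\qquad
H(x)\doteq\int g\,\mathcal D[u^*]\,d\nu_x=C_1\int g^2d\nu_x,
\]
with $C_1$ so large that $|g|\le1$. If the claim fails, then $\int_AH\,d\lambda>0$ for some set $A$ of Lemma \ref{lem:density}. By the closed graph theorem, there is an integer $p$ such that $\|w'\|_V\le C\|w'\|_{C^p}$ for all smooth fields $w'$ supported in the support of $w$. Below, $r\to0$ and all constants are independent of $r$.

\medskip\noindent\textbf{The cubes.}
Split the cubes of a grid of side $r$ into $2^n$ classes according to the parities of their integer coordinates. For one of the classes, the traces $A_l$ of its cubes on $A$ satisfy
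\[
\sum_l\int_{A_l}H\,d\lambda\ge c_*\doteq2^{-n}\int_AH\,d\lambda>0 .
\]
The sets $A_l$ are finite in number, at mutual distance at least $r$, and of measure $O(r^d)$.

\medskip\noindent\textbf{Oscillation of the signal.}
For $\theta=\sum_l\theta_l\mathbf 1_{A_l}$ with $|\theta_l|\le1$, the families $\nu^\pm\doteq(1\pm\theta g)\nu$ belong to $\mathcal Y$. We have $\tilde\mu^h(\bv,\nu^\pm)=\tilde\mu^h(\bv,\nu)\pm\sigma^h$, where the signed measures $\sigma^h$ depend linearly on $(\theta_l)$. They have bounded total variation, and they are carried by a fixed compact set because $f_0$ is bounded on $A$.

Apply Lemma \ref{lem:taylor} to the unit ball of $W$, with $D=\dim Z+1$, $\delta=r^{d/(2D)}$ and an order of smoothness at least $2D(p+1)/d$. If every $\sigma^h$ annihilates the resulting space, then
\begin{equation}\label{eq:sigma}
\|\sigma^h\|_{W'}=O(r^{p+1})\qquad(1\le h\le N).
\end{equation}
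This amounts to $O(r^{-d/2})$ homogeneous linear equations on $(\theta_l)$. Choose an extreme point of the polytope of their solutions with $|\theta_l|\le1$. The number of its coordinates different from $\pm1$ is at most the number of equations. Hence
\begin{equation}\label{eq:gain}
\int\theta^2H\,d\lambda\ge c_*-O(r^{d/2}).
\end{equation}

\medskip\noindent\textbf{Oscillation of the deformation.}
By Lemma \ref{lem:flow}(i), the sets $\psi^i_t(A_l)$ are at mutual distance at least $4\varrho r$, for a constant $\varrho>0$. Consider the function equal to $\theta_l$ on the open $2\varrho r$-neighbourhood of $\psi^i_t(A_l)$ and to zero elsewhere. Let $e_t$ be its convolution with a standard mollifier of radius $\varrho r$. Then $e_t=\theta_l$ near $\psi^i_t(A_l)$, and $\|e_t\|_{C^p}=O(r^{-p})$. The field $u_t\doteq e_tu^*_t$ therefore satisfies
\[
\|u\|=O(r^{-p}),\qquad \mathcal D[u]=\theta_l\,\mathcal D[u^*]\ \text{ on }A_l .
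\]

\medskip\noindent\textbf{Comparison of energies.}
Let $\eps=r^{2p+1}$, and add the identities \eqref{eq:expand} for $(\bv+\eps u,\nu^-)$ and $(\bv-\eps u,\nu^+)$. The terms linear in $u$ alone, or in $\theta$ alone, cancel. By \eqref{eq:taylor}, \eqref{eq:sigma} and \eqref{eq:gain},
\begin{align*}
0&\le\bar J(\bv+\eps u,\nu^-)+\bar J(\bv-\eps u,\nu^+)-2\bar J(\bv,\nu)\\
&=-2\eps\int\theta^2H\,d\lambda+O\Big(\eps^2\|u\|^2+\sum_h\|\sigma^h\|_{W'}^2\Big)
\le-2r^{2p+1}(c_*-o(1))+O(r^{2p+2}).
\end{align*}
This is impossible for small $r$, and the claim is proved.

\subsection{End of the proof}
Choose finitely many $w\in C_c^\infty$ that agree with a basis of the affine vector fields on a ball containing all the trajectories in its interior. By linearity, for a.e.\ $x$ the conclusions below hold for all affine $w$ at once. Let $(x_t,M_t)$ be the position and the differential of the flow of $v^i$ started at $\phi_1^{v^0}(x)$.

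Take $b=\eta^{-1}\mathbf 1_{[1-\eta,1]}$ and let $\eta\to0$ along a sequence. By \eqref{eq:lin}, the variation of $a_i$ tends to zero. The variation of $(x_1,M_1)$ tends to $(w(x_1),dw\,M_1)$, which is arbitrary. The map $(x_1,M_1)\mapsto(z_i,j_i)$ is a submersion. Hence $d_{z_i}P$ and $\partial_{j_i}P$ are $\nu_x$-a.e.\ constant.

In the metamorphosis model, take also $b=\eta^{-1}\mathbf 1_{[0,\eta]}$ and $w(x')=x'-x_0$, where $x_0=\phi_1^{v^0}(x)$. For $t>0$, the variation of $(x_t,M_t)$ tends to the solution of the linearized equation with initial value $(0,\mathrm{Id})$, which is $(0,M_t)$. So $z_i$ does not vary, while $a_i$ and $j_i$ both have relative variation $d$. Thus $a_i\partial_{a_i}P+j_i\partial_{j_i}P$ is $\nu_x$-a.e.\ constant, and so is $\partial_{a_i}P$.

In both models, these directions for $i=1,\dots,N$ span the tangent space of $Y$ together with the Euler field $\sum_{i\ge0}a_i\partial_{a_i}+\sum_{i\ge1}j_i\partial_{j_i}$. The derivative of $P$ along that field is $P$ itself, which is $\nu_x$-a.e.\ constant by Proposition \ref{prop:relax}. \qed

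\section{Proof of Proposition \ref{prop:converse}}\label{app:converse}
We construct an observation that cancels the deformed template exactly outside the level set. The potential $\omega^1$ is then even in the signal, and the signal splits into two opposite values on part of the level set.

After an affine change of the signal variable, $\sigma_f=1$ and $A\doteq\{f_0=0\}$ has positive measure. We may assume $\lambda(X_0\setminus A)>0$, since Theorem \ref{thm:counter} covers the other case. Let $\alpha_0(z)\doteq\int_Ak_g(z,\hat x)\,d\lambda(x)$, and define $\Gamma$ by
\[
2\Gamma\esssup_{x\in A}\alpha_0(\hat x)=e^{1/32}.
\]
Take $N=1$, $\gamma_{V_0}=\gamma_V=1$, $\gamma_W=\eps$ and $\gamma_f=\gamma_\zeta=2\eps/\Gamma$, with $\eps$ to be chosen. Put $\bar a\doteq(1/a_0+1/a_1)^{-1}$ and $b\doteq\gamma_Wj_1/\bar a$. Then $\bar a/\eps$ and $b$ do not depend on $\eps$, and $b=\Gamma$ when $\bv=0$.

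Let $B_\delta$ be the closed ball of radius $\delta\le1$ in $\bV$. For $\bv\in B_\delta$ and measurable $q:A\to[0,\frac18]$, set
\[
\rho(\bv,q)\doteq\int_Aj_1\,\delta_{z_1}\otimes\tfrac12\big(\delta_{\sqrt q}+\delta_{-\sqrt q}\big)\,d\lambda .
\]
Let $\mathcal M$ be the narrowly closed convex hull of these measures. It is compact and metrizable. For $\rho\in\mathcal M$, put $\alpha_\rho(z)\doteq\int k_g(z,z')\,d\rho(z',s')$. By Lemma \ref{lem:flow}(ii), we can fix $\delta$ so small that
\begin{equation}\label{eq:window}
1<\esssup_A\,2b\,\alpha_\rho(z_1)<e^{1/16}\qquad\text{for all }\bv\in B_\delta,\ \rho\in\mathcal M .
\end{equation}

\subsection{The problem in a fibre}
Each $\rho\in\mathcal M$ is even in $s'$, so $K\rho(z,s)=\Omega(z,s^2)$ with
\[
\Omega(z,q)\doteq\int k_g(z,z')\,e^{-q-s'^2}\cosh(2s'\sqrt q)\,d\rho(z',s').
\]
For $s'^2\le\frac18$, the power series of $S(q)=\cosh(2s'\sqrt q)$ gives $0\le S'\le2s'^2S\le S/4$ and $S''\ge0$. Hence
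\begin{equation}\label{eq:Omega}
0<\Omega\le\alpha_\rho e^{-3q/4},\qquad 0\le-\partial_q\Omega\le\Omega,\qquad\partial_q^2\Omega\ge\Omega/2 .
\end{equation}
Let $\pi=(b,z)$ range over a bounded open convex subset of the ambient Euclidean space, on which $b$ stays away from zero and which contains all values of $(b,z_1)$ for $\bv\in B_\delta$. The Gaussian formula defines $k_g$ and $\Omega$ there. Set
\[
F_\rho(\pi,c)\doteq\min_{s\in\R}\Big[\tfrac12(s-c)^2+b\,K\rho(z,s)\Big]=\min_{q\ge0}\Big[\tfrac12(\sqrt q-|c|)^2+b\,\Omega(z,q)\Big].
\]
The last bracket is strictly convex in $q$, so it has a unique minimizer. This minimizer depends continuously on $(\pi,c,\rho)$.

The function $\Psi\doteq b\,\Omega$ is bounded, with bounded first and second derivatives in $\pi$. Since $|\nabla_zk_g|\le Ck_g$ on bounded sets, \eqref{eq:Omega} also gives $|\partial_\pi\partial_q\Psi|\le C\Omega$ and $\partial_q^2\Psi\ge b\,\Omega/2$. It follows that $\Psi+C'|\pi|^2$ is jointly convex in $(\pi,q)$, for a constant $C'$. So $F_\rho+C'|\pi|^2$ is convex in $\pi$. As a minimum of functions bounded in $C^2$ up to additive constants, $F_\rho$ is also Lipschitz and semiconcave in $\pi$. Finally $0\le F_\rho\le C$. Therefore $F_\rho(\cdot,c)$ is bounded in $C^{1,1}$, uniformly in $c$ and $\rho$.

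\subsection{A fixed point}
For $\bv\in B_\delta$, define
\[
L_\rho(\bv)\doteq R(\bv)+\int\bar a\,F_\rho\big((b,z_1),f_0\big)\,d\lambda .
\]
This function is weakly lower semicontinuous. By Lemma \ref{lem:flow}(iii), whenever $\bv\pm\bu\in B_\delta$,
\[
L_\rho(\bv+\bu)+L_\rho(\bv-\bu)-2L_\rho(\bv)\ge(1-C\eps)\|\bu\|^2,
\]
with $C$ independent of $\rho$ and $\eps$. For small $\eps$, $L_\rho$ thus has a unique minimizer $\bv_\rho$ in $B_\delta$. If $\rho$ converges narrowly, then $K\rho$ and $L_\rho$ converge uniformly. The last inequality then shows that $\bv_\rho$ depends continuously on $\rho$.

Let $q_\rho(x)$ be the minimizer in the fibre above $x$ for $\bv=\bv_\rho$. If $x\in A$ and $q_\rho(x)>0$, then
\[
1=-2b\,\partial_q\Omega\le2b\,\alpha_\rho e^{-3q_\rho/4}.
\]
By \eqref{eq:window}, $q_\rho\le\frac1{12}$ a.e.\ on $A$. So $\rho\mapsto\rho(\bv_\rho,q_\rho)$ maps $\mathcal M$ to itself, and it is continuous by dominated convergence. The Schauder--Tychonoff theorem provides a fixed point $\rho_*$. Write $\bv_*$ and $q_*$ for the corresponding minimizers.

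The function $q_*$ does not vanish a.e.\ on $A$. Otherwise $\rho_*$ would be carried by $\{s'=0\}$, so that $\Omega=\alpha_{\rho_*}e^{-q}$. The minimality of $q=0$ would then give $2b\,\alpha_{\rho_*}(z_1)\le1$ a.e.\ on $A$, contrary to \eqref{eq:window}.

\subsection{The observation}
For a given value $s=c+\xi_0+\xi_1$, the minimum of $a_0\xi_0^2+a_1\xi_1^2$ is $\bar a(s-c)^2$. Define $\nu_*$ by this optimal splitting, with $s=\operatorname{sgn}(f_0)\sqrt{q_*}$ outside $A$, and $s=\pm\sqrt{q_*}$ with equal probabilities on $A$. Let $(X^1,f^1)$ be the image of $(X_0\setminus A,\operatorname{sgn}(f_0)\sqrt{q_*})$ under the diffeomorphism $\psi^1_1$ generated by $\bv_*$. It is an fshape, since $s-f_0$ is bounded.

By construction $\tilde\mu^1(\bv_*,\nu_*)=\rho_*+\mu^1$. At the base point $(\bv_*,\nu_*)$ we thus have $\omega^1=K\rho_*$, and for $\bv\in B_\delta$ and $\nu\in\mathcal Y$,
\[
L(\bv,\nu)\ge L_{\rho_*}(\bv)\ge L_{\rho_*}(\bv_*)=L(\bv_*,\nu_*).
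\]
Suppose that $(\bv,\zeta)$ minimizes $J$. The mass of $\mu^1$ is bounded independently of $\eps$, so $R(\bv)\le J(0,0)=O(\eps)$. Hence $\bv\in B_\delta$ if $\eps$ is small. Since $J(\bv,\zeta)\le\bar J(\bv_*,\nu_*)$, the identity \eqref{eq:expand} forces $\tilde\mu^1(\bv,\delta_\zeta)=\rho_*+\mu^1$. The left-hand side is carried by the graph of a function on $Z$. The measure $\rho_*$ is not, because $q_*>0$ on a subset of $A$ of positive measure. This is a contradiction. \qed

\section{Proof of Theorem \ref{thm:generic}}\label{app:generic}

\subsection{Covering by graphs}
Use the variables $s_0=c+\xi_0$ and $s_i=s_0+\xi_i$, and write $\bs=(s_0,\dots,s_N)$. Then $P(\by_\bv(z),c,\xi)=a_0\big(G(z,\bs)-cs_0+c^2/2\big)$, where
\[
G(z,\bs)\doteq\frac{s_0^2}2+\frac1{a_0}\sum_{i=1}^N\Big(\frac{a_i}2(s_i-s_0)^2+\gamma_Wj_i\,\omega^i(z_i,s_i)\Big).
\]
For an integer $M$ and rationals $-M\le\alpha<\beta\le M$, let $Q=[-M,M]^{N+1}$ and
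\[
S[G](z)\doteq\max_{\bs\in Q,\ s_0\le\alpha}\ \min_{\bs'\in Q,\ s_0'\ge\beta}\ \frac{G(z,\bs')-G(z,\bs)}{s_0'-s_0}.
\]
Suppose that $G(z,\bs)-cs_0$ has two minimizers $\bar\bs,\bar\bs'\in Q$ with $\bar s_0\le\alpha<\beta\le\bar s_0'$. The quotient is at least $c$ when $\bs=\bar\bs$, and at most $c$ when $\bs'=\bar\bs'$. Hence $c=S[G](z)$.

Let $\mathcal G$ be the set of all functions $G$ on $Z_0\times Q$ obtained with weights in $[1/M,M]$, $\|\bv\|\le M$ and $\|\omega^i\|_W\le M$. Let $\mathcal S$ be the set of functions $x\mapsto S[G](\hat x)$ with $G\in\mathcal G$. As $N,M,\alpha,\beta$ and the model vary, we obtain countably many families $\mathcal S$, none of which depends on $f_0$.

Let $(\bv,\nu)$ minimize $\bar J$, for some data and weights. By Proposition \ref{prop:relax} and Lemma \ref{lem:slave}, at almost every $x$ where $\nu_x$ is not a Dirac mass, $f_0(x)$ equals one of the countably many values $S[G](\hat x)$ attached to this minimizer. Consequently $(X_0,f_0)$ is unconditional provided that
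\begin{equation}\label{eq:avoid}
\lambda(\{f_0=S\})=0\qquad\text{for every family $\mathcal S$ and every }S\in\mathcal S .
\end{equation}

Bounded subsets of $W$ are equicontinuous on compact sets, because $|\omega(p)-\omega(p')|\le\|\omega\|_W\|\delta_p-\delta_{p'}\|_{W'}$. By Lemma \ref{lem:flow}(i) and Ascoli's theorem, $\mathcal G$ is totally bounded for the uniform norm. The map $G\mapsto S[G]$ is Lipschitz for that norm. Hence $\mathcal S$ is covered by a finite number $\mathcal N(\eps)$ of uniform balls of radius $\eps$. Under the assumptions of the second point, $\mathcal G$ is bounded in every $C^p$, and Lemma \ref{lem:taylor} gives
\begin{equation}\label{eq:entropy}
\log\mathcal N(\eps)=O(\eps^{-\gamma})\qquad\text{for every }\gamma>0 .
\end{equation}

\subsection{Avoiding the graphs}
Fix a family $\mathcal S$ and $\delta>0$. Let $\mathcal O$ be the set of $f\in L^2(X_0)$ such that
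\[
\sup_{S\in\mathcal S}\lambda(\{|f-S|<\eps\})<\delta\qquad\text{for some }\eps>0 .
\]
This set is open for convergence in measure. We show that, for any $f\in L^2(X_0)$, we have $f+h\in\mathcal O$ for some arbitrarily small $h\in C_c^\infty(E)$.

Take a set $A$ from Lemma \ref{lem:density} with $\lambda(X_0\setminus A)<\delta/4$. Take $\chi\in C_c^\infty((0,1)^n)$ with $0\le\chi\le1$, such that $\{\chi=1\}$ has Lebesgue measure greater than $1-\delta/(4m_0)$. For a grid of side $r$, let $\chi_l$ be the rescaled copies of $\chi$ in the cubes that meet $X_0$, and put $A_l\doteq A\cap\{\chi_l=1\}$. Averaging over the translates of the grid, we can choose one for which $\lambda(X_0\setminus\bigcup_l A_l)<\delta/2$.

Let $h\doteq\varrho\sum_lU_l\chi_l$, where $\varrho>0$ and the $U_l$ are independent and uniform on $[0,1]$. Put $\vartheta\doteq\delta/(16m_0)$. For a fixed function $S$, the random variables
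\[
T_l\doteq\lambda\big(A_l\cap\{|f+h-S|<2\vartheta\varrho\}\big)
\]
are independent. They take values in $[0,\lambda(A_l)]$, and their means are at most $4\vartheta\lambda(A_l)$. Since $\sum_l\lambda(A_l)^2=O(r^d)$, Hoeffding's inequality gives
\[
\mathbb P\Big(\sum_l T_l\ge\delta/2\Big)\le\exp(-c\,r^{-d}),
\]
with $c>0$ independent of $r$, $\varrho$ and $S$. If $\log\mathcal N(\vartheta\varrho)<c\,r^{-d}$, some outcome satisfies $\sum_l T_l<\delta/2$ for all the centres of the covering balls. For that outcome $f+h\in\mathcal O$, with $\eps=\vartheta\varrho$.

For fixed $\varrho$, this condition holds when $r$ is small, and $|h|\le\varrho$. So $\mathcal O$ is dense in $L^2(X_0)$. Under \eqref{eq:entropy}, it also holds for small $r$ with $\varrho=r^{p+1}$, and then $\|h\|_{C^p}=O(r)$. As $f$ and $p$ are arbitrary, $\{h\in C^\infty(E):f+h\in\mathcal O\}$ is open and dense in $C^\infty(E)$.

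Intersect these open dense sets over all families $\mathcal S$ and all $\delta\in\{1,\frac12,\frac13,\dots\}$. By Baire's theorem we obtain dense $G_\delta$ sets on which \eqref{eq:avoid} holds. \qed

\end{document}
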